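\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\mk}{\mathrm k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\bR}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\QCoh}{QCoh}
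\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title[Homotopy finiteness via the Rees algebra]{Homotopy finiteness of coherent sheaves and matrix factorizations via the Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Efimov: if $Y$ is a separated scheme of finite type over a field of characteristic zero, then $D^b_{coh}(Y)$ is the quotient of the derived category of a smooth projective variety by one object, and hence is homotopically finitely presented. The same argument proves his theorem on coherent matrix factorizations.

The main step is to show that a categorical blow-up of $Y$ localizes onto $D^b_{coh}(Y)$ with finitely generated kernel. Using graded modules over the extended Rees algebra, we identify this localization with the inversion of one natural transformation.
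\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Viewed as a noncommutative space, the DG category $D^b_{coh}(Y)$ of a scheme $Y$ behaves much better than the singularities of $Y$ would suggest. The relevant finiteness conditions are these.

\begin{defi}[see \cite{TV}]
Let $\cC$ be a small DG category over a field $\mk$.

1) $\cC$ is \emph{smooth} if it is perfect as a bimodule over itself. It is \emph{proper} if each complex $\cC(M,N)$ has finite-dimensional total cohomology.

2) $\cC$ is \emph{homotopically finitely presented} (hfp) if it is Morita equivalent to a homotopy retract of a DG algebra obtained from $\mk$ by attaching finitely many cells.
\end{defi}

Smooth and proper categories are hfp, and hfp categories are smooth \cite{TV}. Lunts \cite{L} showed that $D^b_{coh}(Y)$ is smooth for every separated scheme of finite type over a perfect field. Kontsevich conjectured that it is hfp. Efimov proved this in characteristic zero, together with its analogue for the absolute derived category $D^{abs}_{coh}(Y,W)$ of coherent matrix factorizations.

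\begin{theo}[{\cite[Theorems 1.4, 1.5]{E}}]\label{th:hfp}
Assume that $\operatorname{char}\mk=0$. For every separated $\mk$-scheme $Y$ of finite type and every $W\in\cO(Y)$, the DG category $D^b_{coh}(Y)$ and the $\Z/2$-graded DG category $D^{abs}_{coh}(Y,W)$ are hfp.
\end{theo}

This is deduced from a more precise statement.

\begin{defi}\label{def:comp}
An exact functor $\Phi:\cC\to\cA$ is a \emph{localization} if it induces an equivalence $\cC/\ker\Phi\to\cA$. It is \emph{of finite type} if moreover $\ker\Phi$ is generated by one object as a thick subcategory. The same terms apply to quasi-functors between pretriangulated DG categories. A \emph{smooth categorical compactification} of $\cA$ is a localization of finite type $\cC\to\cA$ with $\cC$ smooth and proper.
\end{defi}

In \cite[Definition 1.7]{E} the functor need only be a localization up to direct summands. We will not need this freedom.

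\begin{theo}[{\cite[Theorem 1.8]{E}}]\label{th:main}
Let $\mk$, $Y$ and $W$ be as in Theorem \ref{th:hfp}.

1) There exist a smooth projective variety $\tilde Y$ and a smooth categorical compactification $D^b_{coh}(\tilde Y)\to D^b_{coh}(Y)$.

2) There exists a $\Z/2$-graded smooth categorical compactification $\cC_W\to D^{abs}_{coh}(Y,W)$ such that
$$\cC_W=\langle D^{abs}_{coh}(V_1,W_1),\dots,D^{abs}_{coh}(V_m,W_m)\rangle$$
for some smooth varieties $V_i$ and proper morphisms $W_i:V_i\to\A^1$.
\end{theo}

The purpose of this paper is to give a simpler proof of both theorems in full.

The proof in \cite{E} follows the categorical resolution of Kuznetsov and Lunts \cite{KL}, one blow-up at a time. Its hard part is that a categorical blow-up of $Y$ localizes onto $D^b_{coh}(Y)$ with finitely generated kernel. There the functor is first shown to be a homological epimorphism, using Grothendieck duality on noncommutative ringed spaces. The kernel is then found by induction on infinitesimal neighborhoods of a nonrational locus, with Auslander-type algebras at each step. This strategy has recently been taken further by Lank \cite{La}, in work on the Bondal--Orlov localization conjecture.

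We keep the induction on blow-ups and replace the hard part. Let $X$ be the blow-up of $Y$ along a smooth subscheme $Z$ with ideal $I$. Let $\cD$ be the derived category of coherent graded modules over the extended Rees algebra $\bigoplus_{n\in\Z}I^nt^n$. Multiplication by $u=t^{-1}$ is a natural transformation $M(1)\to M$, and inverting it turns $\cD$ into $D^b_{coh}(Y)$. There is an infinite semi-orthogonal decomposition
$$\cD=\langle D^b_{coh}(X),\cT_0,\cT_1,\cT_2,\dots,\cP\rangle,\qquad \cT_n\simeq D^b_{coh}(Z),$$
in which $\cP$ maps to zero in $D^b_{coh}(Y)$. The twist $M\mapsto M(1)$ takes $\cP$ into itself and $\cT_{n+1}$ to $\cT_n$. The two remaining components, $D^b_{coh}(X)$ and $\cT_0$, have generators, so their twists involve only finitely many $\cT_n$. Hence for large $l$ the subcategory
$$\langle D^b_{coh}(X),\cT_0,\dots,\cT_{l-1},\cP\rangle$$
is mapped to itself by the twist, and we can invert $u$ there. The result is still $D^b_{coh}(Y)$. Modulo $\cP$ this subcategory has a generator $E$, and the kernel is generated by the cone of $u:E(1)\to E$.

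The argument needs no duality, homological epimorphisms, nonrational loci, thickenings or Auslander algebras. Nilpotents require no separate step, since the blow-up of a nilpotent ideal is empty. Matrix factorizations are treated together with complexes.

The closest earlier work is that of Kaledin and Kuznetsov \cite{KK}. They used filtered sheaves and the extended Rees algebra to merge the two steps of \cite{KL}. Their refined blow-up is our category $\langle D^b_{coh}(X),\cT_0,\dots,\cT_{l-1}\rangle$, and the part of the above decomposition which precedes $\cP$ is due to them. They embed the perfect complexes on $Y$ into this category, but do not treat localization. We reprove the decomposition, since we need it for matrix factorizations and without a resolution property on $Y$. The component $\cP$ is modelled on Orlov's decompositions for graded modules \cite{Or2} and on the theory of windows \cite{HL}. Localization along a natural transformation appears in Seidel's work \cite{Se}. The induction uses the regluing of \cite{KL}, and $\tilde Y$ comes from Orlov's theorem \cite{Or3}, both as in \cite{E}. What we believe to be new is the argument with the twist, Theorem \ref{th:loc}. No result of \cite{E}, \cite{KK} or \cite{KL} is assumed.

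Section \ref{sec:dg} collects known facts on DG categories. Section \ref{sec:loc} contains two formal lemmas on localizations. Section \ref{sec:co} sets up a common language for complexes and matrix factorizations. The decomposition of $\cD$ is obtained in Section \ref{sec:rees}, and the theorems are proved in Section \ref{sec:comp}.

\section{Preliminaries on DG categories}\label{sec:dg}

From now on $\operatorname{char}\mk=0$. DG categories are either $\Z$-graded or $\Z/2$-graded, the latter being DG categories over $\mk[\beta^{\pm1}]$ with $\deg\beta=2$. A pretriangulated DG category and its homotopy category are denoted by the same letter. We write $\Hom^*$ for the total graded space of morphisms in the homotopy category.

The \emph{span} of a class of objects is the smallest strictly full triangulated subcategory containing it. The subcategory \emph{generated} by the class is the smallest thick subcategory containing it. A \emph{generator} is an object which generates the whole category. A semi-orthogonal decomposition is an ordered family of triangulated subcategories which span the category, with no nonzero morphisms from a later one to an earlier one. In a finite decomposition, the span of any set of components is thick, being the common kernel of the projections to the other components.

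\begin{prop}\label{prop:dg}
1) A smooth pretriangulated DG category has a generator.

2) A proper DG category with a finite semi-orthogonal decomposition into smooth components is smooth.

3) A DG category which has a smooth categorical compactification is hfp.
\end{prop}

\begin{proof}
These facts are well known.

1) The diagonal lies in the thick subcategory generated by finitely many representable bimodules. Tensoring it with an arbitrary module, we see that finitely many representable modules are compact generators of the derived category. Their sum then generates the compact objects \cite{Ne}.

2) It suffices to treat two components. The gluing of two smooth DG categories along a perfect bimodule is smooth \cite[Theorem 3.24]{LS1}. Our bimodule is a module over a smooth DG category whose values have finite-dimensional cohomology, and such a module is perfect \cite[Lemma 2.8]{TV}.

3) In the Morita homotopy theory, $\cA$ is hfp if and only if the mapping space functor $\operatorname{Map}(\cA,-)$ commutes with filtered homotopy colimits \cite[Section 2]{TV}. So hfp categories are closed under homotopy pushouts. Smooth and proper categories are hfp (see \cite[Section 2]{TV}, and \cite[Section 7.3.5]{Lu} for a general base). Finally, by its universal property \cite{D}, the quotient of $\cC$ by an object $E$ is the homotopy pushout of $0\leftarrow\mk\xrightarrow{E}\cC$.
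\end{proof}

The next theorem is used only to produce the variety $\tilde Y$.

\begin{theo}[{\cite[Theorem 4.15]{Or3}}]\label{th:orlov}
Let $\cC$ be a proper $\Z$-graded DG category with a finite semi-orthogonal decomposition. Suppose that each component is quasi-equivalent to an admissible subcategory of the derived category of a smooth projective scheme. Then the same holds for $\cC$.
\end{theo}

\begin{cor}\label{cor:orlov}
Let $\cC=\langle D^b_{coh}(V_1),\dots,D^b_{coh}(V_m)\rangle$ be a proper DG category, where the $V_i$ are smooth proper varieties. Then there are a smooth projective variety $\tilde Y$ and a localization of finite type $D^b_{coh}(\tilde Y)\to\cC$.
\end{cor}

\begin{proof}
By Chow's lemma and \cite{Hi}, there are birational morphisms $g_i:V_i'\to V_i$ with $V_i'$ smooth and projective, and $\bR g_{i*}\cO=\cO$. So $D^b_{coh}(V_i)$ is admissible in $D^b_{coh}(V'_i)$. By Theorem \ref{th:orlov}, $\cC$ is admissible in $D^b_{coh}(\tilde Y)$ for a smooth projective scheme $\tilde Y$. If $\tilde Y$ is not connected, embed it in a projective space in codimension at least two and replace it by the blow-up of that space along it \cite{Or1}. Now $\cC\simeq D^b_{coh}(\tilde Y)/\cC^\perp$, and $\cC^\perp$ is generated by the projection of a generator of $D^b_{coh}(\tilde Y)$.
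\end{proof}

\section{Localizations and gluing}\label{sec:loc}

Localizations of finite type are closed under composition. Indeed, the kernel of the composite is generated by a generator of the first kernel and a lift of a generator of the second. Also, a localization takes a generator to a generator.

\begin{lemma}\label{lem:twist}
Let $\pi:\cU\to\cA$ be an essentially surjective exact functor, $\sigma:\cU\to\cU$ an exact functor, and $u:\sigma\to\id$ a morphism of exact functors with $\pi(u)$ invertible. Write $u^j:\sigma^jM\to M$ for the iterates of $u$. Suppose that for all $M,N\in\cU$ the map
\begin{equation}\label{eq:colim}
\colim_j\Hom(\sigma^jM,N)\to\Hom(\pi M,\pi N),\qquad g\mapsto\pi(g)\pi(u^j)^{-1},
\end{equation}
is bijective. Then $\pi$ is a localization. If $\cU$ is generated by objects $E_\alpha$, then $\ker\pi$ is generated by the cones of the morphisms $u:\sigma E_\alpha\to E_\alpha$.
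\end{lemma}

\begin{proof}
Let $\cK\subset\ker\pi$ be the subcategory generated by these cones. The objects $M$ for which $u:\sigma M\to M$ is invertible in $\cU/\cK$ form a thick subcategory. It contains all $E_\alpha$, so it equals $\cU$. Surjectivity of \eqref{eq:colim} now shows that $\cU/\cK\to\cA$ is full.

If $g$ is a morphism of $\cU$ with $\pi(g)=0$, then $gu^j=0$ for some $j$, by injectivity of \eqref{eq:colim}. So $g$ vanishes in $\cU/\cK$. Every morphism of $\cU/\cK$ is a fraction $gs^{-1}$, so $\cU/\cK\to\cA$ is faithful. Hence it is an equivalence, and $\ker\pi=\cK$.
\end{proof}

The second lemma is a form of the regluing procedure of \cite{KL}.

\begin{lemma}\label{lem:glue}
Let $\cB=\langle\cX,\cT\rangle$ be a pretriangulated DG category such that $\dim\Hom^*(M,N)<\infty$ for all $M\in\cB$ and $N\in\cT$. Let $\Phi:\cC'\to\cX$ be a localization of finite type with $\cC'$ proper. Then there are a proper DG category $\cC=\langle\cC',\cT\rangle$ and a localization of finite type $\cC\to\cB$.
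\end{lemma}

\begin{proof}
Replacing $\cC'$ by a quasi-equivalent DG category, we may assume that $\Phi$ is a DG functor. Take the disjoint union of $\cC'$ and $\cT$, and add the complex of morphisms $\cB(\Phi M,N)$ from $M\in\cC'$ to $N\in\cT$, with composition induced from $\cB$. Let $\cC$ be the pretriangulated hull of the result. Then $\cC=\langle\cC',\cT\rangle$ is proper, and $\Phi$ and $\id_\cT$ define a quasi-functor $\cC\to\cB$.

Put $\cK=\ker\Phi\subset\cC'$. We claim that $\cC/\cK\to\cB$ is an equivalence. Its image spans $\cB$, so it suffices to check full faithfulness on pairs of objects from $\cC'\cup\cT$. For two objects of $\cC'$ this is the assumption on $\Phi$, because $\cC'/\cK$ is a full subcategory of $\cC/\cK$. Further, $\cT$ is orthogonal to $\cK$ on both sides. So morphisms to or from an object of $\cT$ are the same in $\cC/\cK$ as in $\cC$, and by construction they agree with those in $\cB$.
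\end{proof}

\section{Coderived and absolute derived categories}\label{sec:co}

We treat two cases at once.
\begin{itemize}
\item In the $\Z$-graded case, put $S=\Spec\mk$ and $W=0$.
\item In the $\Z/2$-graded case, put $S=\A^1=\Spec\mk[W]$.
\end{itemize}
All schemes are separated and of finite type over $S$, and ``smooth'' means smooth over $\mk$. Abelian categories and functors between them are $\cO(S)$-linear. A \emph{complex} is a graded object $M=(M^a)$ with an endomorphism $d$ of degree one such that $d^2=W$. Thus in the second case a complex is a matrix factorization. Functors are applied to complexes termwise. Complexes and closed morphisms of degree zero form an abelian category.

Let $\cA$ be a locally noetherian Grothendieck category, and $K(\cA)$ the homotopy category of complexes. The \emph{coderived category} $D^{co}(\cA)$ is the quotient of $K(\cA)$ by the smallest triangulated subcategory which is closed under direct sums and contains the totalizations of short exact sequences of complexes. Direct sums in it are termwise, and short exact sequences give triangles.

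Call a complex $M$ \emph{coherent} if $\bigoplus_aM^a$ is noetherian. Let $D(\cA)$ be the quotient of the homotopy category of coherent complexes by the totalizations of short exact sequences of such complexes. We enhance it by the corresponding DG quotient \cite{D}. An exact functor which preserves noetherian objects then induces a DG functor. For a scheme $Y$ put $D(Y)=D(\QCoh Y)$. According to the case, this is $D^b_{coh}(Y)$ or $D^{abs}_{coh}(Y,W)$ with its standard enhancement.

\begin{theo}[{\cite{Kr,Po1}; in this generality \cite[Proposition 9.22, Theorem 9.23]{Po2}}]\label{th:co}
1) If $J$ has injective terms, then $\Hom_{K(\cA)}(M,J)=\Hom_{D^{co}(\cA)}(M,J)$ for all $M$. Every object of $D^{co}(\cA)$ is isomorphic to such a $J$.

2) The functor $D(\cA)\to D^{co}(\cA)$ is fully faithful, and its image consists of compact objects.
\end{theo}

We identify $D(\cA)$ with its essential image. Let $\Phi:\cA\to\cA'$ be a left exact functor between locally noetherian categories which commutes with direct sums. Applying it to complexes with injective terms gives $\bR\Phi:D^{co}(\cA)\to D^{co}(\cA')$. By part 1), an exact left adjoint of $\Phi$ induces a left adjoint of $\bR\Phi$. We write $R^i\Phi(M)$ for the complex obtained by applying the classical derived functor $R^i\Phi$ to the terms of $M$.

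\begin{lemma}\label{lem:co}
Let $M$ be a complex and $V$ a coherent complex in $\cA$.

1) If $R^i\Phi(M)=0$ for $i\gg0$, then the cone of $\Phi(M)\to\bR\Phi(M)$ lies in the span of the complexes $R^i\Phi(M)$, $i>0$. In particular, $\bR\Phi=\Phi$ if $\Phi$ is exact.

2) If $\Ext^i(V^a,M^b)=0$ for all $i>0$ and all $a,b$, then $\Hom_{K(\cA)}(V,M)=\Hom_{D^{co}(\cA)}(V,M)$.

3) The functor $\Hom_{D^{co}(\cA)}(V,-)$ commutes with colimits of sequences of complexes.
\end{lemma}

\begin{proof}
For a sequence of complexes $N_j$ there is an exact sequence
\begin{equation}\label{eq:tel}
0\to\bigoplus N_j\to\bigoplus N_j\to\colim N_j\to0.
\end{equation}
Together with compactness of $V$, it gives 3).

If $e:M\to J$ embeds the graded object $M$ into an injective one, then $(e,ed)$ embeds the complex $M$ into $J\oplus J[1]$ with the differential $(x,y)\mapsto(y,Wx)$. So there is an exact sequence $0\to M\to J_0\to J_1\to\cdots$ of complexes in which the $J_p$ have injective terms. It is the union of its canonical truncations, which are finite exact sequences. By \eqref{eq:tel}, its direct sum totalization vanishes in $D^{co}(\cA)$. Thus $M\cong\Tot^\oplus J_\bullet$. The latter complex has injective terms, since $\cA$ is locally noetherian.

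It follows that $\bR\Phi(M)=\Tot^\oplus\Phi(J_\bullet)$. The cohomology objects of the sequence $\Phi(J_\bullet)$ are the $R^i\Phi(M)$. Its canonical filtration gives 1), since the exact tail has zero totalization as above.

In the situation of 2), the sequence of complexes of vector spaces
$$0\to\Hom^\bullet(V,M)\to\Hom^\bullet(V,J_0)\to\Hom^\bullet(V,J_1)\to\cdots$$
is exact, so its direct sum totalization is acyclic. As $V$ is coherent, $\Hom^\bullet(V,-)$ commutes with direct sums. Hence $\Hom^\bullet(V,M)\to\Hom^\bullet(V,\Tot^\oplus J_\bullet)$ is a quasi-isomorphism.
\end{proof}

We need two facts about a smooth scheme $Z$. First, every object of $D(Z)$ is isomorphic to a coherent complex of vector bundles. Indeed, $Z$ has enough vector bundles. By the construction dual to the one above, a coherent complex is a quotient of a complex of vector bundles, and after $\dim Z$ steps the kernel has locally free terms. The second fact is the following.

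\begin{theo}\label{th:smooth}
If $Z$ is smooth and $Z\to S$ is proper, then $D(Z)$ is smooth and proper.
\end{theo}

For the $\Z$-graded case see \cite[Proposition 3.13]{L} and \cite[Proposition 3.30]{Or3}. The $\Z/2$-graded case is due to Preygel \cite{Pr}; see also \cite{LS2}.

The next lemma is the simplest instance of our method.

\begin{lemma}\label{lem:open}
Let $\iota:Y\to\bar Y$ be the complement of an effective Cartier divisor $\Delta$. If $D(\bar Y)$ has a generator, then $\iota^*:D(\bar Y)\to D(Y)$ is a localization of finite type.
\end{lemma}

\begin{proof}
Given a coherent complex $F$ on $Y$, choose a coherent graded subsheaf $F'\subset\iota_*F$ extending $F$. Then $F'+dF'$ is a coherent complex extending $F$. So $\iota^*$ is essentially surjective.

Apply Lemma \ref{lem:twist} to $\sigma M=M(-\Delta)$ and the natural map $u:M(-\Delta)\to M$. The functor $\iota_*$ is exact and $\iota_*\iota^*N=\colim_jN(j\Delta)$. So \eqref{eq:colim} is bijective, by adjunction and Lemma \ref{lem:co} 3).
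\end{proof}

\section{Modules over the extended Rees algebra}\label{sec:rees}

Fix a scheme $Y$ and a smooth closed subscheme $Z\subset Y$ with ideal $I$. Let $f:X\to Y$ be the blow-up of $Z$, which may be empty. Put
$$\cR=\bigoplus_{n\in\Z}I^nt^n\subset\cO_Y[t^{\pm1}],\qquad u=t^{-1}\in\cR_{-1},$$
where $I^n=\cO_Y$ for $n\le0$. We call the grading by powers of $t$ the \emph{weight}.

A \emph{module} is a quasi-coherent sheaf $M=\bigoplus M_n$ of graded $\cR$-modules. Modules form a locally noetherian category $\cM$. Its noetherian objects are the locally finitely generated modules, which we call coherent. Put $\cD=D(\cM)$. The twist is given by $M(1)_n=M_{n+1}$, so multiplication by $u$ is a morphism $M(1)\to M$. Its kernel and cokernel are annihilated by $I$, because $a=u\cdot at$ for $a\in I$.

\subsection{Stable modules}

Following \cite{KK}, call a module \emph{stable} if $u:M_{n+1}\to M_n$ is invertible for all $n<0$. Stable modules form a full subcategory $\cF\subset\cM$, closed under kernels, cokernels, direct sums and the twist by $-1$. If $M$ is coherent, then $M(-j)$ is stable for $j\gg0$. Indeed, the kernel and cokernel of $u$ are coherent modules over $\cR/u\cR=\bigoplus_{n\ge0}I^n/I^{n+1}$, so their weights are bounded below.

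The inclusion of $\cF$ has an exact right adjoint $\tau$, given by
$$(\tau M)_n=M_{n_+},\qquad n_+=\max(n,0).$$
Here $at^m\in\cR_m$ acts on $(\tau M)_n$ as $at^{(n+m)_+-n_+}$, which lies in $\cR$ because $(n+m)_+-n_+\le m_+$. The counit $\tau M\to M$ is $u^{n_+-n}$ in weight $n$, and it is invertible for stable $M$. The functor $\tau$ commutes with direct sums. It also preserves coherence, since $\tau(\cR(j))$ equals $\cR(j)$ for $j\le0$ and is generated by its weight zero component for $j\ge0$.

Consequently, a stable module is the union of its coherent stable submodules, and $\cF$ is locally noetherian. The adjunction passes to coderived categories, with invertible unit. So $D(\cF)$ is a full subcategory of $\cD$, and
\begin{equation}\label{eq:neg}
\Hom^*(M,N)=0\quad\text{if $M\in D(\cF)$ and $N$ has only negative weights,}
\end{equation}
because in this case $\tau N=0$.

\subsection{Modules coming from the center}

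For $F\in\QCoh Z$ put
$$T_nF=F[u](-n),\qquad PF=(\cR/u\cR)\otimes_{\cO_Y}F.$$
Here $F[u]$ is a module over $\cR/(It)=\cO_Z[u]$. Thus $T_nF$ equals $F$ in each weight $\le n$ and vanishes in higher weights. The functor $T_n$ is exact, $T_nF(1)=T_{n-1}F$, and $T_nF$ is stable for $n\ge0$. There is a natural sequence
\begin{equation}\label{eq:ses}
0\to T_{-1}F\to\cR\otimes_{\cO_Y}F\to PF\to0,
\end{equation}
with underived tensor products. It is exact, because its outer terms are the parts of the middle term of negative and of non-negative weight. The middle term is stable. For a complex $F$, let $\delta_F:PF\to T_{-1}F[1]$ be the connecting morphism.

\begin{lemma}\label{lem:tors}
Let $M$ be a coherent complex of stable modules with $M_n=0$ for $n>m$. Then $M$ lies in the span of the objects $T_nF$, where $0\le n\le m$ and $F\in D(Z)$.
\end{lemma}

\begin{proof}
If $m<0$, then $M=0$. Otherwise $M_m$ is annihilated by $It$, hence by $I$, and we get a morphism $T_m(M_m)\to M$. Its kernel and cokernel are stable and vanish in weights $\ge m$. We conclude by induction on $m$.
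\end{proof}

\begin{lemma}\label{lem:P}
Let $V$ be a coherent complex of vector bundles on $Z$.

1) We have $\Hom^*(PV,M)=0$ for all $M\in D(\cF)$.

2) For every $F\in D(Z)$, both of the maps
$$\Hom(V,F)\xrightarrow{T_{-1}}\Hom(T_{-1}V,T_{-1}F)\xrightarrow{\delta_V^*}\Hom(PV,T_{-1}F[1])$$
are bijective. In particular, all the functors $T_n:D(Z)\to\cD$ are fully faithful.
\end{lemma}

\begin{proof}
The functor $P:\QCoh Z\to\cM$ has the right adjoint
$$\kappa(M)=\ker(u:M_0\to M_{-1}),$$
and $\kappa(PF)=F$. We first derive this adjunction.

Choose a finite affine open cover $\iota_\alpha:U_\alpha\to Y$. An injective module $J$ embeds into $\bigoplus_\alpha\iota_{\alpha*}J_\alpha$ for some injective graded $\cR(U_\alpha)$-modules $J_\alpha$, so it is a direct summand of this sum. This has two consequences.

First, $u$ is not a zero divisor in $\cR$, so it is surjective on each $J_\alpha$, and hence on $J$. By the snake lemma,
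\begin{equation}\label{eq:Rkappa}
R^1\kappa(M)=\coker(u:M_0\to M_{-1}),\qquad R^i\kappa=0\quad\text{for }i\ge2.
\end{equation}
By Lemma \ref{lem:co} 1), $\bR\kappa$ vanishes on complexes of stable modules, and the natural map $\eta_F:F=\kappa(PF)\to\bR\kappa(PF)$ is invertible for every complex $F$ on $Z$.

Second, $\kappa(J)$ is a direct summand of a sum of direct images from affine open subsets of $Z$. Hence $\Ext^i_Z(V^a,\kappa(J))=0$ for $i>0$. If now $J$ is a complex with injective terms, then Theorem \ref{th:co} 1) and Lemma \ref{lem:co} 2) show that both $\Hom(PV,J)$ and $\Hom(V,\kappa J)$ can be computed in the homotopy categories, where they agree. So for every $M$ we have a bijection
\begin{equation}\label{eq:adj}
\Hom(PV,M)\xrightarrow{\ \sim\ }\Hom(V,\bR\kappa(M)),\qquad h\mapsto\bR\kappa(h)\circ\eta_V.
\end{equation}
This proves 1).

The map $\delta_V^*$ in 2) is bijective, because $\Hom^*(\cR\otimes V,T_{-1}F)=0$ by \eqref{eq:neg}. Since $\bR\kappa$ kills the middle term of \eqref{eq:ses}, the morphism
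$$\theta_F=\bR\kappa(\delta_F)\circ\eta_F:F\to\bR\kappa(T_{-1}F[1])$$
is invertible. It is natural for closed morphisms of complexes, hence for fractions of these, that is, on $D(Z)$. Therefore the composite of the two maps in 2), followed by \eqref{eq:adj}, takes $g$ to
$$\bR\kappa(T_{-1}g[1])\circ\theta_V=\theta_F\circ g.$$
This is a bijection, so the first map in 2) is bijective too. The last assertion follows, since every object of $D(Z)$ is isomorphic to some $V$ and $T_n$ is a twist of $T_{-1}$.
\end{proof}

Let $\cT_n\subset\cD$ be the essential image of $T_n$. Let $\cP\subset\cD$ be the span of the objects $PV(j)$, where $j\ge0$ and $V$ is a coherent complex of vector bundles on $Z$. Then
\begin{equation}\label{eq:shift}
\cT_n(1)=\cT_{n-1},\qquad\cP(1)\subset\cP.
\end{equation}

\subsection{A semi-orthogonal decomposition}

Let $q:\cM\to\QCoh X$ be the exact functor taking $M$ to the sheaf on $X=\Proj\cR_{\ge0}$ associated with $M_{\ge0}$. For a local section $a$ of $I$, inverting $at$ in $\cR$ and in $\cR_{\ge0}$ gives the same algebra. So $X$ is the quotient by $\mathbb G_m$ of the open subset of $\Spec_Y\cR$ where $It$ does not vanish, and $q$ is restriction to this subset. Its right adjoint is $F\mapsto\bigoplus_{n\in\Z}f_*(F(n))$. Hence $q|_\cF$ has the right adjoint
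$$\Gamma:\QCoh X\to\cF,\qquad\Gamma(F)_n=f_*(F(n_+)),$$
and $q\Gamma=\id$. We have $R^i\Gamma(F)_n=R^if_*(F(n_+))$, which vanishes for $i\gg0$.

Serre's theorems on projective morphisms \cite[2.2.1, 2.3.1, 2.3.2]{EGA} say the following. The functor $\Gamma$ preserves coherence. For a coherent stable module $M$, the kernel and cokernel of $M\to\Gamma(qM)$ and the modules $R^i\Gamma(qM)$, $i>0$, are coherent and vanish in large weights.

\begin{prop}\label{prop:sod}
1) There is a subcategory $\cX\subset\cD$ such that $q:\cX\to D(X)$ is a quasi-equivalence and
$$\cD=\langle\cX,\cT_0,\cT_1,\cT_2,\dots,\cP\rangle.$$

2) If $Z$ is proper over $S$, then $\dim\Hom^*(M,N)<\infty$ for all $M\in\cD$, $N\in\cT_n$ and $n\in\Z$.
\end{prop}

\begin{proof}
1) We first decompose $D(\cF)$, as in \cite{KK}. The functor $\bR\Gamma$ is right adjoint to $q:D^{co}(\cF)\to D^{co}(\QCoh X)$. It is fully faithful, since $q\bR\Gamma=\id$. Let $\cX$ be the essential image of $D(X)$ under it.

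Let $M$ be a coherent complex of stable modules. By Serre's theorems and Lemmas \ref{lem:co} 1) and \ref{lem:tors}, the cones of both morphisms
$$M\to\Gamma(qM)\to\bR\Gamma(qM)$$
lie in the span of the $\cT_n$, $n\ge0$. Every coherent complex $F$ on $X$ has the form $qM$, with $M=\Gamma F$. It follows that $\cX\subset D(\cF)$, and that $\cX$ and the $\cT_n$, $n\ge0$, span $D(\cF)$. The DG functor $q$ restricts to a quasi-equivalence $\cX\to D(X)$.

For $n\ge0$ we have $\Hom^*(\cT_n,\cX)=0$, because $qT_n=0$. For $n>m$ we have $\Hom^*(\cT_n,\cT_m)=\Hom^*(\cT_0,\cT_{m-n})=0$ by \eqref{eq:neg}. Thus $D(\cF)=\langle\cX,\cT_0,\cT_1,\dots\rangle$.

It remains to show that $\cD=\langle D(\cF),\cP\rangle$. For $j\ge0$ and $M\in D(\cF)$, Lemma \ref{lem:P} 1) gives
$$\Hom^*(PV(j),M)=\Hom^*(PV,M(-j))=0.$$
Let $\cD'$ be the span of $D(\cF)$ and $\cP$. It contains $\cT_{-1}$ by \eqref{eq:ses}. If $M$ is a coherent complex of stable modules, then the kernel and cokernel of $\tau(M(1))\to M(1)$ are obtained by applying $T_{-1}$ to the kernel and cokernel of $u:M_1\to M_0$. So $M(1)\in\cD'$. Together with \eqref{eq:shift}, this gives $\cD'(1)\subset\cD'$. Every coherent complex of modules has the form $M(j)$ with $M$ stable and $j\ge0$. Hence $\cD'=\cD$.

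2) After a twist, we may assume that $N=T_{-1}F$. It suffices to consider $M\in D(\cF)$ and $M=PV(j)$, $j\ge0$. In the first case $\Hom^*(M,N)=0$ by \eqref{eq:neg}. In the second case $\Hom^*(M,N)=\Hom^*(PV,T_{j-1}F)$. By Lemma \ref{lem:P}, this space is zero for $j>0$ and is a shift of $\Hom^*(V,F)$ for $j=0$. The latter is finite-dimensional by Theorem \ref{th:smooth}.
\end{proof}

\section{Smooth categorical compactifications}\label{sec:comp}

\subsection{Categorical blow-ups}

We keep the notation of Section \ref{sec:rees}. Since $\cR[u^{-1}]=\cO_Y[t^{\pm1}]$, we have an exact functor
$$\pi:\cM\to\QCoh Y,\qquad\pi M=M[u^{-1}]_0,$$
with the exact right adjoint $F\mapsto F[t^{\pm1}]$. It induces a DG functor $\pi:\cD\to D(Y)$, which inverts $u$ and annihilates $\cP$. This functor is essentially surjective, because $\pi(\cR\otimes_{\cO_Y}F)=F$. The module $N[u^{-1}]$ is the colimit of the sequence $N\xrightarrow{u}N(-1)\xrightarrow{u}\cdots$. So adjunction and Lemma \ref{lem:co} 3) give
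\begin{equation}\label{eq:pi}
\Hom(\pi M,\pi N)=\Hom(M,N[u^{-1}])=\colim_j\Hom(M(j),N)
\end{equation}
for $M,N\in\cD$. For $l\ge0$ put
$$\cB_l=\langle\cX,\cT_0,\dots,\cT_{l-1}\rangle\subset\cD.$$

\begin{theo}\label{th:loc}
Suppose that $D(X)$ and $D(Z)$ have generators. Then for all sufficiently large $l$ the functor $\pi:\cB_l\to D(Y)$ is a localization of finite type.
\end{theo}

\begin{proof}
Put $\cU_l=\langle\cB_l,\cP\rangle$. By Proposition \ref{prop:sod}, these subcategories form an increasing sequence with union $\cD$. Each is thick in all the later ones, and hence in $\cD$.

The categories $\cX(1)$ and $\cT_{-1}$ have generators. So for large $l$ both are contained in $\cU_l$. Fix such an $l$. By \eqref{eq:shift},
$$\cU_{m+1}(1)\subset\cU_m\qquad\text{for all }m\ge l.$$
In particular, $\cU_l(1)\subset\cU_l$. Moreover, for every $M\in\cD$ we have $M(j)\in\cU_l$ for $j\gg0$. Since $\pi(M(j))\cong\pi M$, the functor $\pi:\cU_l\to D(Y)$ is essentially surjective. By \eqref{eq:pi}, Lemma \ref{lem:twist} applies to it with $\sigma M=M(1)$. So it is a localization.

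The category $\cB_l$ has a generator $E$, and $\cU_l$ is generated by $E$ and $\cP$. The cone of $u$ on an object of $\cP$ lies in $\cP$, and $\pi(\cP)=0$. By Lemma \ref{lem:twist}, the kernel of $\pi|_{\cU_l}$ is therefore generated by $\cP$ and the single object
$$\Cone(u:E(1)\to E).$$
Hence $\cU_l/\cP\to D(Y)$ is a localization of finite type. Finally, $\cB_l\to\cU_l/\cP$ is an equivalence.
\end{proof}

\begin{example}
In the $\Z$-graded case, let $Y=\Spec\mk[x]/(x^2)$ and let $Z$ be the reduced point. Then $X$ is empty and $\cR=\mk[u,y]/(y^2)$, where $y=xt$. One can take $l=2$. The category $\cB_2$ has the full exceptional collection $(T_0\mk,T_1\mk)$, and $\Hom^*(T_0\mk,T_1\mk)$ has a basis consisting of $u$ and a class $\xi$ of degree one. Inverting $u$ gives perfect modules over $\mk\langle\xi\rangle=\Ext^*_Y(\mk,\mk)$, which is the usual description of $D^b_{coh}(Y)$.
\end{example}

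\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{th:main}]
Call a scheme $Y$ \emph{good} if there is a localization of finite type $\cC\to D(Y)$, where $\cC$ is a proper DG category of the form
$$\cC=\langle D(V_1),\dots,D(V_m)\rangle$$
and the $V_i$ are smooth varieties, proper over $S$. Such a $\cC$ is smooth, by Theorem \ref{th:smooth} and Proposition \ref{prop:dg} 2). In particular $\cC$ has a generator, and so does $D(Y)$. We show that every scheme is good. The empty scheme is good, with $\cC=0$.

\emph{Step 1. Let $Y$ be proper over $S$, and let $Z\subset Y$ be a smooth closed subscheme. If $X=\Bl_ZY$ is good, then so is $Y$.}

Both $D(X)$ and $D(Z)$ have generators. Theorem \ref{th:loc} gives a localization of finite type $\cB_l\to D(Y)$. Let $\cC'\to D(X)\simeq\cX$ be a localization exhibiting $X$ as good. By Proposition \ref{prop:sod} 2), Lemma \ref{lem:glue} applies to $\cB_l=\langle\cX,\cT\rangle$ with $\cT=\langle\cT_0,\dots,\cT_{l-1}\rangle$. We obtain a proper DG category
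$$\cC=\langle\cC',D(Z),\dots,D(Z)\rangle$$
and localizations of finite type $\cC\to\cB_l\to D(Y)$. The category $D(Z)$ is the orthogonal sum of the categories of the connected components of $Z$. Hence $Y$ is good.

\emph{Step 2. Every scheme $Y$ proper over $S$ is good.}

By resolution of singularities (\cite{Hi,BM}; see also \cite[Theorem 1.2.1]{Te}), the scheme $Y_{red}$ becomes smooth after finitely many blow-ups with smooth centers. Blow up the same centers, starting from $Y$. Since $(\Bl_ZY)_{red}=\Bl_Z(Y_{red})$ for $Z\subset Y_{red}$, we obtain a sequence $Y_n\to\dots\to Y_0=Y$ with $(Y_n)_{red}$ smooth. The blow-up of $Y_n$ along $(Y_n)_{red}$ is empty, because the ideal of this subscheme is nilpotent. Now apply Step 1 successively to $Y_n,\dots,Y_0$.

\emph{Step 3. Every scheme $Y$ is good.}

By Nagata's theorem \cite{Co}, $Y$ is an open subscheme of a scheme $\bar Y$ proper over $S$. After blowing up the complement, we may assume that it is the support of an effective Cartier divisor. By Step 2, $\bar Y$ is good. By Lemma \ref{lem:open}, $D(\bar Y)\to D(Y)$ is a localization of finite type. So $Y$ is good.

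In the $\Z/2$-graded case, with $Y$ regarded as a scheme over $\A^1$ via $W$, this is part 2) of the theorem. In the $\Z$-graded case, we compose $\cC\to D^b_{coh}(Y)$ with the localization $D^b_{coh}(\tilde Y)\to\cC$ of Corollary \ref{cor:orlov} and obtain part 1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hfp}]
Combine Theorem \ref{th:main} with Proposition \ref{prop:dg} 3).
\end{proof}

\end{document}
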